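# Quasi-likelihood inference for the mixed difference integer-valued GARCH model without stationarity or a finite mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixed Poisson quasi-maximum likelihood estimator of the mixed difference INGARCH model is known to be consistent and asymptotically normal under a contraction condition and moment assumptions. We remove these restrictions for all orders. If the conditional laws are asymptotically Gaussian with linear variance, as in the Poisson model, the studentized slope estimators are asymptotically standard normal in the stationary, critical and explosive regimes. The only exception occurs when the two components have a common growth rate of at least one. The intercepts can be included whenever the process is not explosive. Strong consistency of the slopes needs only a variance of order $\lambda^\nu$ with $\nu<2$. Counterexamples show that neither the exception nor the bound on $\nu$ can be removed.

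*Keywords:* Infinite mean; Lyapunov exponent; Mixed Poisson QMLE; Nonstationarity; Random norming; $\mathbb Z$-valued time series.

## 1 Introduction

Signed counts, such as price changes measured in ticks, are often highly persistent. In the mixed difference INGARCH (MD-INGARCH) model of Aknouche, Francq and Goto (2026), hereafter AFG, a sign process selects one of two intensities at each date. One component may be explosive while the other damps it, so the series can be stationary with an infinite mean, critical, or explosive. Theorem 4.1 of AFG, on the mixed Poisson quasi-maximum likelihood estimator (MP-QMLE), excludes all three cases.

Earlier results form three groups. The first treats the Poisson QMLE for stationary processes with a finite mean (Ahmad and Francq, 2016; AFG). It includes the work of Lu and Zhu (2026) on softplus models, where the variance may be infinite. The second describes count processes in a random environment under logarithmic stability conditions, without estimation (Kesten, Kozlov and Spitzer, 1975; Doukhan, Neumann and Truquet, 2020). The third concerns inference in nonstationary models: first-order count models with one regime (Wei and Winnicki, 1990; Anne et al., 2026) and GARCH models (Jensen and Rahbek, 2004; Francq and Zakoïan, 2012). The GARCH proofs approximate the score by a stationary sequence. That is not possible here, because the Poisson criterion weights observations by their level and a few dates can carry most of the information.

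In this paper, we obtain the asymptotics of the unmodified MP-QMLE at every interior identifiable parameter outside an explicit null set, and we show that normality can fail on that set. Two earlier ideas are adapted: the universal inputs of Sontag (1979), for identification, and the change-of-measure approach of Sweeting (1980), for random norming.

Section 2 recalls the model and Section 3 describes its regimes. Section 4 contains the main results and Section 5 concludes. The proofs are in the supplement, whose labels begin with "S".

## 2 The mixed difference INGARCH model

### 2.1 Model

Let $\{B_t,t\in\mathbb Z\}$ be the stationary ergodic binary process with conditional success probability
$$\pi_t=\phi_1+\phi_2B_{t-1}+\phi_3\pi_{t-1},\qquad \phi_1>0,\quad \phi_2,\phi_3\ge0,\quad \phi_1+\phi_2+\phi_3<1,\tag{2.1}$$
and put $s_t=2-B_t$. Let $\{U_t\}$ be i.i.d. uniform and independent of $\{B_t\}$, and let $\mathcal F_t=\sigma(B_u,U_u:u\le t)$.

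For $s=1,2$ and $\lambda>s-1$, let $F^s_\lambda$ be a nondegenerate law on $\{s-1,s,\dots\}$ with mean $\lambda$ and variance $v_s(\lambda)\le\infty$. As in AFG, its quantile function $F^{s-}_\lambda$ is nondecreasing in $\lambda$. With $q\ge1$ and $p\ge0$, the model is, for $t\ge1$,
$$Y_t=(2B_t-1)Z_t,\qquad Z_t=F^{s_t-}_{\lambda_{s_t,t}}(U_t),\qquad \lambda_{st}=\omega_s+\sum_{i=1}^q\alpha_{si}Z_{t-i}+\sum_{j=1}^p\beta_{sj}\lambda_{s,t-j},\tag{2.2}$$
where
$$\alpha_{si},\beta_{sj}\ge0,\qquad \sum_j\beta_{sj}<1,\qquad \omega_s>(s-1)\Big(1-\sum_j\beta_{sj}\Big).\tag{2.3}$$
The initial values $Z_t\ge0$ and $\lambda_{st}\ge s-1$, $t\le0$, are arbitrary finite $\mathcal F_0$-measurable variables.

**Example 1 (linear variance).** Let $F^s_\lambda$ be the shift by $s-1$ of a compound Poisson law whose jump distribution is fixed and has finite variance. Then $v_s(\lambda)=\sigma_s^2(\lambda-s+1)$. This covers the two families simulated by AFG: the Poisson law and the negative binomial law with fixed success probability.

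**Example 2 (quadratic variance).** The geometric laws, shifted by $s-1$, have $v_s(\lambda)\sim\lambda^2$.

### 2.2 State-space form

Let
$$x_t=(Z_{t-1},\dots,Z_{t-q};\ \lambda_{1,t-1},\dots,\lambda_{1,t-p};\ \lambda_{2,t-1},\dots,\lambda_{2,t-p})^\top,$$
so that $\lambda_{st}=\omega_s+l_s(x_t)$ with $l_s$ linear. Let $A_s$ be the matrix that shifts the three blocks of $x$ and inserts $l_s(x)$, $l_1(x)$, $l_2(x)$ at their heads. Put $\mathcal A_{u,t}=A_{s_t}\cdots A_{s_{u+1}}$, with $\mathcal A_{t,t}$ the identity. We use the maximum norm and the induced matrix norm.

The *growth rate* $\rho_s$ of component $s$ is the positive root of $\sum_i\alpha_{si}\rho^{-i}+\sum_j\beta_{sj}\rho^{-j}=1$. For $p=q=1$ it equals $\alpha_{s1}+\beta_{s1}$.

## 3 Properties of the MD-INGARCH model

### 3.1 Stationarity conditions

With $\sup\emptyset=0$, define
$$\gamma=\lim_n\tfrac1nE\log\|\mathcal A_{0,n}\|,\qquad \Lambda(a)=\lim_n\tfrac1n\log E\|\mathcal A_{0,n}\|^a,\qquad \kappa=\sup\{a>0:\Lambda(a)<0\}.$$

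**Proposition 3.1.** *We have $\gamma<0$ if and only if $\kappa>0$. In that case (2.2) has a stationary ergodic solution, and every trajectory $\{Y_t\}$ eventually coincides with it a.s. A stationary solution with a finite mean exists if and only if $\kappa>1$. If $v_s(\lambda)=O(\lambda)$ for $s=1,2$, then $\gamma<0$ is also necessary for a stationary solution to exist.*

The spectral radius condition of AFG yields a finite mean, so it implies $\kappa>1$.

### 3.2 Growth conditions

The rates of convergence are functions of the signs. Let $y_1=\mathbf 1$ and $y_{t+1}=A_{s_t}y_t+\mathbf 1$, where $\mathbf 1$ is the vector of ones. Let $N_t$ and $\underline N_t$ be the largest and smallest coordinates of $y_t$, and set
$$b_n=\sum_{t=1}^nN_t,\qquad d_n=\sum_{t=1}^nN_t^{-1}.$$
Both are of exact order $n$ when $\kappa>1$, by the ergodic theorem.

**Proposition 3.2.** *Suppose that all $\alpha_{si},\beta_{sj}$ are positive, $\rho_1\ne\rho_2$ and $\kappa\le1$.*

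*i) Almost surely, $b_n/n\to\infty$ and $\liminf\log b_n/\log n\ge1/\kappa$, with $1/0=\infty$. Also $\log b_n/\log n\to1/\kappa$ in probability. If $\gamma>0$, then $n^{-1}\log b_n\to\gamma$ a.s.*

*ii) Almost surely, $d_n$ is of exact order $n$ if $\gamma<0$, tends to infinity if $\gamma=0$, and is bounded if $\gamma>0$. In all cases, $\sum_{t\le n}\underline N_t^{-a}=O(d_n)$ a.s. for every $a>0$.*

## 4 Inference

Write $\psi_s=(\vartheta_s,\omega_s)$, where $\vartheta_s=(\alpha_{s1},\dots,\alpha_{sq},\beta_{s1},\dots,\beta_{sp})$ is the vector of *slopes*. The parameter is $\theta=(\phi,\psi_1,\psi_2)\in\Theta=\Phi\times\Psi_1\times\Psi_2$. The quantities $\gamma,\kappa,\rho_s,b_n,d_n$ refer to its true value $\theta_0$.

Let $\lambda_{st}(\psi_s)$ be computed from the data by (2.2), with fixed admissible starting values. Put $\mu_{st}(\psi_s)=\lambda_{st}(\psi_s)-s+1$ and $W_t=Z_t-s_t+1$. For a given $s$, the symbol $\sum'$ denotes a sum over the dates $t\le n$ with $s_t=s$.

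### 4.1 Mixed Poisson QMLE

The MP-QMLE $\widehat\theta_n$ consists of the Bernoulli likelihood estimator $\widehat\phi_n$ and the maximizers $\widehat\psi_{sn}$ over $\Psi_s$ of
$$L_{sn}(\psi_s)=\sum\nolimits'\{W_t\log\mu_{st}(\psi_s)-\mu_{st}(\psi_s)\}.$$
We consider the following assumptions, for $s=1,2$.

**A1.** $\Theta$ is compact, contains $\theta_0$, and its points satisfy (2.1) and (2.3).

**A2.** At $\theta_0$ we have $\phi_2>0$, $\sum_i\alpha_{si}>0$ and $\alpha_{sq}+\beta_{sp}>0$. The polynomials $\alpha_{0s}(z)=\sum_i\alpha_{si}z^i$ and $\beta_{0s}(z)=1-\sum_j\beta_{sj}z^j$ are coprime.

**A3.** $\theta_0$ is an interior point of $\Theta$.

**A4.** Either $\rho_1\neq\rho_2$, or $\rho_1=\rho_2<1$.

**A5.** $v_s(\lambda)=O(\lambda^\nu)$ as $\lambda\to\infty$, for some $\nu\in[1,2)$.

**A6.** As $\lambda\to\infty$, $v_s(\lambda)/\lambda\to\sigma_s^2\in(0,\infty)$ and the standardized law $F^s_\lambda$ tends to $\mathcal N(0,1)$.

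A1–A3 are the compactness, identifiability and interiority conditions of AFG. A6 implies A5 with $\nu=1$, and it holds in Example 1.

The estimator $\widehat\phi_n$ involves only the signs, and we take its properties from Theorem 4.1 of AFG. It is strongly consistent under A1–A2. Under A3 it has the usual expansion in its score, and $T_{0n}=\sqrt n\,\Pi^{1/2}(\widehat\phi_n-\phi_0)\overset D\to\mathcal N(0,\mathrm{Id})$, where $\Pi$ is the Bernoulli information matrix.

With $\dot\lambda_{st}=\partial\lambda_{st}(\psi_{0s})/\partial\psi_s$, define
$$J_{sn}=\sum\nolimits'\frac{\dot\lambda_{st}\dot\lambda_{st}^\top}{\mu_{st}(\psi_{0s})},\qquad I_{sn}=\sum\nolimits'\frac{v_s(\lambda_{st})\,\dot\lambda_{st}\dot\lambda_{st}^\top}{\mu_{st}^2(\psi_{0s})},\qquad \Sigma_{sn}=J_{sn}^{-1}I_{sn}J_{sn}^{-1}.$$
When $\kappa>1$, let $J_s$ and $I_s$ be the stationary expectations of the summands, including the indicator of $\{s_t=s\}$. The first result extends the theorem of AFG to the whole finite-mean region, for arbitrary conditional laws.

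**Theorem 4.1.** *Assume A1–A2 and $\kappa>1$. Then $\widehat\theta_n\to\theta_0$ a.s. If A3 holds and $I_1,I_2$ are finite, then*
$$\sqrt n(\widehat\theta_n-\theta_0)\overset D\to\mathcal N\big(0,\operatorname{diag}(\Pi^{-1},J_1^{-1}I_1J_1^{-1},J_2^{-1}I_2J_2^{-1})\big).$$

For the main result, let $C_{sn}$ be the lower triangular Cholesky factor of $\Sigma_{sn}$, and put $T_{sn}=C_{sn}^{-1}(\widehat\psi_{sn}-\psi_{0s})$. Only the last coordinate of $T_{sn}$ involves $\widehat\omega_{sn}$.

**Theorem 4.2.** *Assume A1–A5.*

*i) Whatever the value of $\gamma$, $\widehat\vartheta_{sn}\to\vartheta_{0s}$ a.s. If $\gamma<0$, then $\widehat\theta_n\to\theta_0$ a.s.*

*ii) If A6 holds and $\gamma\le0$, then $\widehat\theta_n\to\theta_0$ a.s. and*
$$(T_{0n},T_{1n},T_{2n})\overset D\to\mathcal N(0,\mathrm{Id}).\tag{4.1}$$
*Moreover $\widehat\vartheta_{sn}-\vartheta_{0s}=O_P(b_n^{-1/2})$ and $\widehat\omega_{sn}-\omega_{0s}=O_P(d_n^{-1/2})$.*

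*iii) Suppose that A6 holds, $\gamma>0$, and each $\Psi_s$ is the product of a set of slopes and an interval of intercepts. Then (4.1) holds once the last coordinates of $T_{1n}$ and $T_{2n}$ are deleted, and $\widehat\vartheta_{sn}-\vartheta_{0s}=O_P(b_n^{-1/2})$. In the Poisson model with fixed initial values, no consistent estimator of $\omega_s$ exists.*

*iv) If $v_s(\lambda)=\sigma_s^2(\lambda-s+1)$, then in ii) and iii) $\Sigma_{sn}$ may be replaced by $\widehat\sigma_s^2\widehat J_{sn}^{-1}$. Here $\widehat J_{sn}$ is $J_{sn}$ evaluated at $\widehat\psi_{sn}$, and $\widehat\sigma_s^2$ is the average of $\{Z_t-\lambda_{st}(\widehat\psi_{sn})\}^2/\mu_{st}(\widehat\psi_{sn})$ over the dates with $s_t=s$.*

**Remark 1.** Under iv), the same Wald statistics for the slopes are valid in every regime, although the rates differ widely.

| Regime | Rate for the slopes | Rate for the intercepts |
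|---|---|---|
| finite mean, $\kappa>1$ | $\sqrt n$ | $\sqrt n$ |
| infinite mean, $0<\kappa\le1$ | $n^{1/(2\kappa)+o_P(1)}$, faster than $\sqrt n$ | $\sqrt n$ |
| critical, $\gamma=0$ | faster than every power of $n$ | $\sqrt{d_n}\to\infty$ |
| explosive, $\gamma>0$ | $e^{\gamma n/2+o(n)}$ | none (Poisson model) |

**Remark 2.** For $p=0$ and $q=1$, the condition of AFG confines $(\alpha_{11},\alpha_{21})$ to a bounded triangle. Theorem 4.2 covers the open quadrant except the half-line $\alpha_{11}=\alpha_{21}\ge1$.

### 4.2 Sharpness of the assumptions

One might hope that Theorem 4.2 holds for all parameters and all conditional laws. Both extensions are false.

**Proposition 4.1.** *i) There is a stationary ergodic geometric model satisfying A1–A4 in which, with probability one, $\widehat\vartheta_{1n}$ does not converge to $\vartheta_{01}$. Thus $\nu=2$ cannot be allowed in A5.*

*ii) For every $\rho\ge1$ there is a Poisson model satisfying A1–A3, with $\rho_1=\rho_2=\rho$, in which the normal limit in Theorem 4.2 fails.*

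## 5 Conclusion

For Poisson-type conditional laws, inference on the slopes of an MD-INGARCH model requires neither stationarity nor a finite mean. Assumption A4 is the weakest condition on $(\rho_1,\rho_2)$ under which Theorem 4.2 holds for all orders. We have not determined whether consistency persists when A4 fails. For $\kappa\le1$, we have not treated boundary parameters, or limit laws under A5 alone.

---

# Supplement

## S1 Proofs

### S1.1 Preliminaries

The constants $c,C>0$ and $\varrho\in(0,1)$ may change from line to line, and $\asymp$ means equality up to constant factors. We take the initial values bounded, since truncating them changes the process only on an event of arbitrarily small probability.

Let $\mathcal G_t$ be generated by $\mathcal F_t$ and *all* the signs. Write $P_0,E_0$ for conditioning on $\mathcal G_0$, and put
$$\lambda_t=\lambda_{s_t,t},\quad \mu_t=\lambda_t-s_t+1,\quad \epsilon_t=Z_t-\lambda_t,\quad m_t=E_0Z_t,\quad S_n=2+\sum_{t\le n}(1+Z_t),\quad \bar p=\max(p,q).$$
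A *word* is a finite string of letters in $\{1,2\}$. We use five elementary facts.

**(F1)** The probabilities $\pi_t$ stay in a compact subset of $(0,1)$. Two histories followed by the same $j$ signs give probabilities within $\phi_3^j$ of each other. Hence the law of $(s_u)_{u>t}$ given $\mathcal F_t$ has a density in $[c,C]$ with respect to its unconditional law. In particular, each fixed word has conditional probability bounded below, and changing one letter of a word changes its probability by a bounded factor.

**(F2)** If $X_t\ge0$ is bounded and adapted and $\ell\geq 0$ is fixed, then a.s.
$$\sum_{t\le n}E(X_{t+\ell}\mid\mathcal F_{t-1})=(1+o(1))\sum_{t\le n}X_t+O(1).$$
This is Lévy's form of the Borel–Cantelli lemma, applied along residue classes.

**(F3)** Coordinatewise, $\mathbf 1+E_0x_t\asymp y_t$. Indeed, $E_0x_t$ obeys the recursion of $y_t$ with a different bounded nonnegative forcing term, and the forcing accumulated over any $\bar p$ consecutive dates is at least $c\mathbf 1$. Consequently $c\underline N_t\le m_t\le CN_t$ and $E_0S_n\asymp b_n$.

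**(F4)** We have $\lambda_t=f_t+\sum_{j=1}^{t-1}c_{s_t,j}Z_{t-j}$, where $0\le c_{sj}\le C\varrho^j$ and $f_t\in[c,C]$ is $\mathcal G_0$-measurable. Hence $Z_t=\sum_{u=1}^tG(t,u)(f_u+\epsilon_u)$, where $G(t,u)$ is the $(1,1)$ entry of $\mathcal A_{u,t}$. By positivity, for $u\le t$,
$$E(Z_t\mid\mathcal G_{u-1})\ge G(t,u)\lambda_u+\sum_{v=u+1}^tG(t,v)f_v.\tag{S1}$$

**(F5)** If all slopes are positive, $A_s$ has no zero row or column. From any state $x\ge0$, $x\ne0$, one of the two steps of the word $12$ creates a positive first coordinate, and $\bar p$ further steps make all coordinates positive. So there is a *positive word*, of length $k_0=\bar p+2$, whose matrix product has only positive entries.

**Lemma S1.** *Assume $v_s(\lambda)=O(\lambda)$. There are $a,C>0$ such that every $Q=1+\sum_{t\le n}a_tZ_t$ with $\mathcal G_0$-measurable $a_t\in[0,1]$ satisfies*
$$E_0Q^2\le C(E_0Q)^2,\qquad P_0(Q\le\delta E_0Q)\le C\delta^a\quad(\delta>0).$$
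*The same bounds therefore hold for $\lambda_t$, $1+\|x_t\|$ and $S_n$. In particular, $E_0\lambda_t^{-1}\le Cm_t^{-a'}$ for some $a'>0$.*

*Proof.* Put $g_u=\sum_{t=u}^na_tG(t,u)$, $r_u=1+\sum_{v>u}g_v$ and $Q_u=E(Q\mid\mathcal G_u)$. Then $Q_0\asymp r_0$ and $Q_u-Q_{u-1}=g_u\epsilon_u$. By (S1), $Q_u\ge c_1r_u$ with $c_1\le1$, and $Q_{u-1}\ge g_u\lambda_u$. Thus
$$\operatorname{Var}(Q\mid\mathcal G_u)\le C\sum_{v>u}g_vE(Q_{v-1}\mid\mathcal G_u)\le Cr_uQ_u,$$
which gives the first bound.

Since $g_u=a_u+\sum_jc_{s_{u+j},j}g_{u+j}$, we have $r_{u-1}\le C_1r_u$. For $\eta\in(0,1)$, let $u_0=0$ and let $u_{j+1}$ be the first $u$ with $r_u\le\eta r_{u_j}$, if there is one. These dates are $\mathcal G_0$-measurable, and $r_{u_j}\ge(\eta/C_1)^jr_0$. Set $X_j=Q_{u_j}/(c_1r_{u_j})\ge1$. Cantelli's inequality gives, for some $C_2\ge1$ and all $v\ge u_j$,
$$P(Q_v\le Q_{u_j}/2\mid\mathcal G_{u_j})\le C_2/(C_2+X_j).$$
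For $e=1/(2C_2)$ we have $\sup_{x\ge1}C_2x^e/(C_2+x)<1$. For small $\eta$, therefore,
$$E(X_{j+1}^{-e}\mid\mathcal G_{u_j})\le C_2/(C_2+X_j)+(2\eta)^eX_j^{-e}\le\varrho X_j^{-e}.$$
It follows that
$$P_0\{Q\le\tfrac12c_1(\eta/C_1)^jr_0\}\le E_0X_j^{-e}\le\varrho^j.$$
If $u_j$ does not exist, this event is empty, because $Q\ge1=r_n\ge(\eta/C_1)^jr_0$. This proves the second bound. For the last assertion take $\delta=m_t^{-1/2}$. ∎

### S1.2 Proof of Proposition 3.1

By (F1), $CE\|\mathcal A_{0,n}\|^a$ is submultiplicative in $n$. So $\Lambda(a)<0$ if and only if one of these numbers is below one, if and only if $\sum_nE\|\mathcal A_{0,n}\|^a<\infty$. This holds exactly for $a\in(0,\kappa)$. Jensen's inequality gives $\Lambda(a)\ge a\gamma$. Conversely, if $\gamma<0$, then $E\|\mathcal A_{0,n}\|^{K/n}\to e^{K\gamma}<1/C$ for large $K$, so $\kappa>0$.

We use the monotone construction of AFG. Let $Z_t^{(k)}$ be obtained by starting (2.2) at date $t-k$ from the smallest admissible values. It increases with $k$, and its mean given the signs is at most $C\sum_{u\le t}\|\mathcal A_{u,t}\|$, which is finite when $\gamma<0$. The limit is stationary and ergodic. It solves (2.2) because
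$$E|F_\lambda^{s-}(U_t)-F_{\lambda'}^{s-}(U_t)|=|\lambda-\lambda'|.\tag{S2}$$
By (S2), two trajectories satisfy $E_0|Z_t-Z_t'|\le\|\mathcal A_{0,t}\|\,\|x_1-x_1'\|$. This is summable, so the integers $Z_t$ and $Z_t'$ eventually agree.

The limit has a finite mean if $\kappa>1$. Conversely, by (F3), a finite stationary mean forces $\sup_tEN_t<\infty$, that is, $\kappa>1$.

Finally, let $v_s(\lambda)=O(\lambda)$. A stationary solution dominates the trajectory with the smallest initial values, so $\{N_t\}$ is tight by Lemma S1. By stationarity of the signs, $\sum_k\|\mathcal A_{-k,0}\|<\infty$ a.s. Products of bounded stationary ergodic matrices that tend to zero a.s. have a negative Lyapunov exponent (Bougerol and Picard, 1992, Lemma 3.4). Hence $\gamma<0$. ∎

### S1.3 Proof of Proposition 3.2

*Step 1: an additive representation.* The matrices $A_s$ do not expand Hilbert's projective metric, and the positive word contracts it strictly (Birkhoff, 1957). Thus $\mathcal A_{u,t}\mathbf 1/\|\mathcal A_{u,t}\mathbf 1\|$ has a limit $\mathbf p_t$ as $u\to-\infty$. Its coordinates exceed $c^{\tau_t}$, where $\tau_t$ is the time since the last complete positive word began. By (F1), $\tau_t$ has an exponential tail. The variables $\xi_t=\log\|A_{s_t}\mathbf p_{t-1}\|$ are bounded, stationary and ergodic, and
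$$0\le\log\|\mathcal A_{u,t}\|-\sum_{i=u+1}^t\xi_i\le C\tau_u.\tag{S3}$$
Hence $E\xi_t=\gamma$. If $\gamma>0$, (S3) and the ergodic theorem give $\log N_t=\gamma t+o(t)$.

*Step 2: the critical case.* Let $\gamma=0$. We claim that
$$\liminf_n\|\mathcal A_{0,n}\|=0\ \text{ a.s.},\qquad \sup_nE\|\mathcal A_{0,n}\|^a=\infty\ \text{ for every real }a\ne0.\tag{S4}$$
Some $\rho_s$ is below one. Otherwise $A_s\mathbf 1\ge\mathbf 1$ for both $s$, with a strict coordinate for one of them. That letter followed by the positive word would multiply $\mathbf 1$ by at least $1+c$, giving $\gamma>0$. So $A_s^j\to0$ for some $s$.

Centred integrable ergodic sums satisfy $\liminf_n|\sum_{i\le n}\xi_i|=0$ (Atkinson, 1976). Thus $\|\mathcal A_{0,n}\|$ returns infinitely often to a bounded set. By (F1)–(F2), such returns are followed by arbitrarily long runs of the letter $s$. This proves the first claim.

By (S3), $E\log\|\mathcal A_{0,n}\|$ is bounded. If the second claim failed, $E|\log\|\mathcal A_{0,n}\||$ would be bounded too. Let $\tau$ be the first date at which $\log\|\mathcal A_{0,\tau}\|\le-K$. Submultiplicativity and (F1) would give $E|\log\|\mathcal A_{0,n}\||\ge(K-C)P(\tau\le n)$, with $C$ free of $K$. Since $\tau<\infty$ a.s., this is a contradiction.

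*Step 3: part i).* Since $\sum_jE\|\mathcal A_{0,j}\|=\infty$, the ergodic theorem applied to $\sum_{j\le k}\|\mathcal A_{t-j,t}\|$ gives $b_n/n\to\infty$.

The moments of $\|\mathcal A_{0,n}\|$ of every order above $\kappa$ are unbounded. This follows from convexity of $\Lambda$ if $\gamma<0$, from (S4) if $\gamma=0$, and from Jensen's inequality if $\gamma>0$. For $a>\kappa$ we deduce $\sup_{n,x}x^aP(\|\mathcal A_{0,n}\|\ge x)=\infty$.

A positive word followed by a block of norm at least $x$ multiplies $N_t$ by at least $cx$. By (F1), there are therefore $R>1$ and $\ell$ such that
$$P(N_{t+\ell}\ge RN_t\mid\mathcal F_{t-1})\ge R^{-a}.$$
A run of $j=\lfloor(1-\varepsilon)\log n/(a\log R)\rfloor$ such successes has conditional probability at least $n^{\varepsilon-1}$, and there are $cn/\log n$ disjoint trials before date $n$. By the Borel–Cantelli lemma, $b_n\ge R^j\ge n^{(1-\varepsilon)/a}/R$ eventually. For $0<a<\kappa$, subadditivity of $x^a$ gives $Eb_n^a\le Cn$. Together with Step 1, this proves i).

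*Step 4: part ii).* If $\gamma<0$, $N_t$ is dominated by a finite stationary ergodic sequence, and the claims follow. Let $\gamma\ge0$. It suffices to treat small $a\le1$.

We always have $\underline N_{t+k_0}\ge c\underline N_t$, and $\underline N_{t+k_0}\ge cN_t$ with conditional probability at least some $p_0>0$. Hence
$$E(\underline N_{t+k_0}^{-a}\mid\mathcal F_{t-1})\le(1-p_0)c^{-a}\underline N_t^{-a}+c^{-a}N_t^{-a}.$$
For small $a$, (F2) gives $\sum_{t\le n}\underline N_t^{-a}=O(\sum_{t\le n}N_t^{-a})$. This settles the case $\gamma>0$.

Let $\gamma=0$. By (S4) and (F1), choose $\ell$ with $E(\|\mathcal A_{t-1,t+\ell-1}\|^{-a}\mid\mathcal F_{t-1})\ge4$. When $N_t$ exceeds a large $K$, we have $N_{t+\ell}\le2\|\mathcal A_{t-1,t+\ell-1}\|N_t$. Thus
$$E(N_{t+\ell}^{-a}\mid\mathcal F_{t-1})\ge2N_t^{-a}1_{\{N_t>K\}},$$
and (F2) yields $\sum_{t\le n}N_t^{-a}=O(1+\#\{t\le n:N_t\le K\})=O(d_n)$.

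Finally, $y_{t+1}\le(1+C/\underline N_t)A_{s_t}y_t$, so that $1\le\|\mathcal A_{0,n}\|\exp(C\sum_{t\le n}\underline N_t^{-1})$. By (S4) the series diverges, and hence $d_n\to\infty$. ∎

### S1.4 Proof of Theorem 4.1

Fix $s$ and drop it from $\psi_s$, $\lambda_{st}(\cdot)$, $\mu_{st}(\cdot)$, $L_{sn}$, $I_{sn}$ and $J_{sn}$. Let $\Psi'$ be a compact neighbourhood of $\Psi$ within the set (2.3), and put $R_t=1+\sum_{j=1}^{t-1}\varrho^jZ_{t-j}$ with $\varrho$ close to one.

On $\Psi'$ we have $\mu_t(\psi)\asymp\lambda_t(\psi)\ge c$. The function $\lambda_t(\psi)$ and its first three derivatives are bounded by $CR_t$. Also $\sum_{t\le n}R_t\le CS_{n-1}$ and $|\lambda_t(\psi_0)-\lambda_{st}|\le C\varrho^t$.

Let $\psi^+$ be $\psi$ rounded upwards to a grid of small mesh $\delta$. Since $\mu_t(\psi)$ increases in each coordinate,
$$L_n(\psi)\le L_n(\psi^+)+C\delta S_n.\tag{S5}$$

**Lemma S2.** *Assume A3, and let $D_t=\log\{C_0R_t/\lambda_t(\psi_0)\}$, with $C_0$ such that $D_t\ge1$. On a neighbourhood of $\psi_0$, the derivatives of order $k\le3$ satisfy $\|\partial^k\lambda_t(\psi)\|\le CD_t^k\lambda_t(\psi)$. Moreover, for every $k$,*
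$$\lambda_t(\psi_0)D_t^k\le C_kR_t,\qquad \max_{t\le n}D_t\le C\log S_n,\qquad \sum_{t\le n}D_t\le Cn^{3/4}S_n^{1/4}.$$

*Proof.* The function $\lambda_t(\psi)$ is a polynomial in $\psi$ with nonnegative coefficients. Its homogeneous parts $P_j$ satisfy $\|\partial^kP_j\|\le Cj^kP_j$ near $\psi_0$. With coordinatewise operations, the Cauchy–Schwarz inequality gives
$$\lambda_t(\psi_0)^2\le\lambda_t(\psi)\lambda_t(\psi_0^2/\psi)\le C\lambda_t(\psi)R_t.$$
For $\zeta>1$ close to one, the probability weights $P_j(\psi)/\lambda_t(\psi)$ therefore satisfy
$$\sum_j\zeta^j\frac{P_j(\psi)}{\lambda_t(\psi)}=\frac{\lambda_t(\zeta\psi)}{\lambda_t(\psi)}\le Ce^{2D_t}.$$
Their $k$th moment is thus at most $CD_t^k$. The other bounds follow from the definition of $D_t$ and Hölder's inequality. ∎

Now let $\kappa>1$. By Proposition 3.1, $Z_t$ eventually equals its stationary version. The filters and their derivatives differ from their stationary versions by $O(\varrho^t)$, uniformly on $\Psi'$. As $Z_t,R_t=O(t)$ a.s., passing to these versions changes $L_n$ and its first two derivatives by $O(1)$. Lemma S2 holds for them with the same proof.

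From $\log x\le2(\sqrt x-1)$ and the ergodic theorem,
$$\limsup_n\frac{L_n(\psi)-L_n(\psi_0)}n\le-h(\psi),\qquad h(\psi)=E\,1_{\{s_t=s\}}\big\{\sqrt{\mu_t(\psi)}-\sqrt{\mu_t(\psi_0)}\big\}^2.$$
Only first moments are used here, and $h$ is continuous. If $h(\psi)=0$, the two filters have the same coefficients, because $Z_t$ is nondegenerate given its past. Then A2 gives $\psi=\psi_0$. Consistency follows from (S5), since $S_n=O(n)$, each grid is finite and $\delta$ is arbitrary.

Under A3, Lemma S2 bounds the Hessian of a summand near $\psi_0$ by $C(W_tD_t^2+R_t)1_{\{s_t=s\}}$, which is integrable. Its mean at $\psi_0$ is $-J_s$. For a direction $u\ne0$ in the slopes, let $u_\alpha(z)=\sum_{i=1}^qu_iz^i$ and $u_\beta(z)=\sum_{j=1}^pu_{q+j}z^j$. Then
$$u_\alpha(z)\beta_{0s}(z)+u_\beta(z)\alpha_{0s}(z)\not\equiv0.\tag{S6}$$
Otherwise $\beta_{0s}$, of degree $p$, would divide $u_\beta$, which vanishes at zero, forcing $u=0$. So the derivative of the filter in direction $u$ is nonzero, and $J_s$ is invertible by the same nondegeneracy argument.

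The three blocks of the score are uncorrelated, square integrable, stationary ergodic martingale differences. The martingale central limit theorem and a Taylor expansion conclude. ∎

### S1.5 Proof of Theorem 4.2

If $\kappa>1$, parts i) and ii) follow from Theorem 4.1 and the ergodic theorem, since $cJ_s\le I_s\le CJ_s$ under A6. Until part iv), let $\kappa\le1$. Then $\rho_1\ne\rho_2$, because $\rho_1=\rho_2<1$ would give $\|\mathcal A_{0,\bar p}\|\le\varrho$. We use Lemmas S3–S6 below.

**The slopes.** Put
$$M_n(\psi)=\sum\nolimits'\epsilon_t\log\frac{\mu_t(\psi)}{\mu_t(\psi_0)},\qquad H_n(\psi)=\sum\nolimits'\big\{\sqrt{\mu_t(\psi)}-\sqrt{\mu_t(\psi_0)}\big\}^2.$$
The logarithms are at most $C\log S_{t-1}$ in absolute value. Since $x-1-\log x\ge(\sqrt x-1)^2$,
$$L_n(\psi)-L_n(\psi_0)\le M_n(\psi)-H_n(\psi)+C\log S_n.$$
Stopped when $S_n$ first exceeds $2^j$, the martingale $M_n(\psi)$ has variance at most $Cj^22^{\nu j}$. By Doob's inequality, its maximum modulus over time and over a grid of mesh $2^{-\varepsilon j}$ exceeds $2^{(1-\varepsilon)j}$ with probability at most
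$$Cj^22^{-j\{2-\nu-(p+q+3)\varepsilon\}}.$$
This is summable for small $\varepsilon$. Applying (S5) with $2^{j-1}<S_n\le2^j$, we obtain $H_n(\widehat\psi_n^+)=O(S_n^{1-\varepsilon})$ a.s. Lemmas S3 and S4 then give
$$\widehat\vartheta_n-\vartheta_0=O(S_n^{-\varepsilon/4})\quad\text{a.s.}\tag{S7}$$

Take $\vartheta$ between $\vartheta_0$ and $\widehat\vartheta_n$, and $\omega$ near $\omega_0$. By (S7) and Lemma S2, uniformly in these values,
$$\max_{t\le n}\Big|\frac{\mu_t(\vartheta,\omega)}{\mu_t(\vartheta_0,\omega)}-1\Big|\to0,\qquad \|\partial_\omega\partial_\vartheta L_n(\vartheta,\omega)\|\le C\sum\nolimits'\Big(1+\frac{W_t}{\mu_t}\Big)D_t.\tag{S8}$$
By Lemma S2 and Proposition 3.2,
$$\sum\nolimits'(1+W_t/\mu_t)D_t=O_P(n^{3/4}b_n^{1/4})=o_P(\sqrt{b_nd_n}).\tag{S9}$$

**The intercepts.** Let $\Omega_n=\sum'1/\mu_t$ and $k_t=\partial_\omega\lambda_t(\psi_0)\in[1,C]$. Then
$$\partial_\omega L_n(\vartheta_0,\omega)=\sum\nolimits'\frac{k_t\epsilon_t}{\mu_t(\vartheta_0,\omega)}-(\omega-\omega_0)\sum\nolimits'\frac{k_t^2}{\mu_t(\vartheta_0,\omega)}+O(1).$$
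If $\gamma<0$, then $\liminf\Omega_n/n>0$ by Proposition 3.1, and the martingale increments have bounded conditional variances. If $\gamma=0$ and A6 holds, then $\Omega_n\uparrow\infty$ by Lemma S5, and the martingale has predictable variation $O(\Omega_n)$. In both cases it is $o(\Omega_n)$ a.s. So at $\omega=\omega_0\pm\delta$ the derivative eventually has sign $\mp$ and modulus at least $c\delta\Omega_n$.

Since $\sum'W_t/\mu_t=O(n)$ a.s., replacing $\vartheta_0$ by $\widehat\vartheta_n$ changes this derivative by $O(nS_n^{-\varepsilon/4}\log S_n)$. This is $o(\Omega_n)$ when $\gamma<0$. It is also $o(\Omega_n)$ when $\gamma=0$: Lemma S1 and the Borel–Cantelli lemma give $S_n\ge\sqrt{b_n}$ eventually, and $b_n$ outgrows every power of $n$. Concavity of $L_n$ in $\omega$ now gives $\widehat\omega_n\to\omega_0$ a.s.

**Normality for $\gamma\le0$.** Let $\Gamma_n=\operatorname{diag}(\sqrt{b_n},\dots,\sqrt{b_n},\sqrt{d_n})$. Uniformly on the segment from $\psi_0$ to $\widehat\psi_n$,
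$$\Gamma_n^{-1}\{\partial^2L_n(\psi)+J_n\}\Gamma_n^{-1}=o_P(1).$$
We check this block by block.

- The mixed block is handled by (S8)–(S9).
- The intercept entry of $-\partial^2L_n$ is $(1+o(1))\sum'W_tk_t^2/\mu_t^2(\psi_0)=J_n^{\omega\omega}+o_P(d_n)$.
- At $\psi_0$, the slope block of $\partial^2L_n+J_n$ is $O_P(1)$ plus a martingale with predictable variation at most $C\sum'\lambda_tD_t^4=O_P(b_n)$. The third derivatives near $\psi_0$ are at most $C\sum'(W_tD_t^3+R_t)=O_P(b_n)$.

The starting values contribute $O_P(1)$ to the score and to this Hessian block, since $E_0D_t^2\le Ct^2$. A Taylor expansion gives
$$\Gamma_n(\widehat\psi_n-\psi_0)=(\Gamma_n^{-1}J_n\Gamma_n^{-1})^{-1}\,\Gamma_n^{-1}\sum\nolimits'\frac{\epsilon_t\dot\lambda_t}{\mu_t(\psi_0)}+o_P(1).\tag{S10}$$
The Cholesky factor of $\Gamma_n\Sigma_{sn}\Gamma_n$ is $\Gamma_nC_{sn}$. Hence Lemmas S5 and S6 give the rates and show that every limit point in (4.1) is standard normal.

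**The case $\gamma>0$.** Varying $\omega$ over its interval multiplies $\lambda_t(\psi)$ and its derivatives by bounded factors, so (S8) holds on the whole interval. Eventually $\partial_\vartheta L_n(\widehat\psi_n)=0$, and then $\partial_\vartheta L_n(\widehat\vartheta_n,\omega_0)=o_P(\sqrt{b_n})$ by (S9). Expanding in $\vartheta$ alone gives (S10) for the slope blocks. The normalized matrices are asymptotically block diagonal, so the limit follows as before.

In the Poisson model, changing an intercept changes the intensities computed from given data by a bounded amount. The squared Hellinger distance between the conditional laws is thus at most $C/\lambda_t$. By Lemma S1 and Proposition 3.2 ii), $\sum_t1/\lambda_t<\infty$ a.s. under both parameters. Locally equivalent laws with this summability property are equivalent (Shiryaev, 1996, Section VII.6), which excludes consistent estimation.

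**Part iv).** The first statement in (S8) also holds in probability when $\kappa>1$, by the $\sqrt n$ rate. Between $\psi_0$ and $\widehat\psi_n$, the slope block of $J_n$ has derivative $O_P(b_n)$. When $\gamma>0$, its derivative in $\omega$ is $O(\sum'D_t^2)=o_P(b_n)$. The mixed block is covered by (S9). The intercept entry changes by a factor $1+o_P(1)$ if $\gamma\le0$ and by a bounded factor if $\gamma>0$. Hence $\widehat J_{sn}$ may replace $J_{sn}$.

The rates give $\sum'\{\lambda_t(\widehat\psi_n)-\lambda_t\}^2/\mu_t=O_P(1)$. The ratio $\mu_t(\widehat\psi_n)/\mu_t$ stays between positive constants and tends to one uniformly in $\sqrt n\le t\le n$, in probability. Finally, the variables $\epsilon_t^2/\mu_t$ are uniformly integrable (see below), with conditional mean $\sigma_s^2$. The weak law for martingale differences gives $\widehat\sigma_s^2\to\sigma_s^2$ in probability. ∎

### S1.6 Lemmas for Theorem 4.2

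In this subsection A1–A5 hold and $\kappa\le1$.

**Lemma S3.** *There are a word $w$, whose length $k$ may be taken arbitrarily large, and constants $\delta,K>0$ with the following properties. Let*
$$\mathcal E_t=\Big\{\|x_t\|\ge K,\ \ (s_t,\dots,s_{t+k-1})=w,\ \ \max_{t\le i<t+k}|\epsilon_i|\le\delta\|x_t\|\Big\},\qquad \mathcal T_n=\sum_{t\le n-k}\|x_t\|1_{\mathcal E_t}.$$
*Then $H_n(\psi)\ge c\|\vartheta-\vartheta_0\|^2\mathcal T_n$ on $\Psi'$, and $J_n^{\vartheta\vartheta}\ge c\mathcal T_n\,\mathrm{Id}$. When the first two requirements of $\mathcal E_t$ hold, $P(\mathcal E_t^c\mid\mathcal G_{t-1})\le\min(1/2,C\|x_t\|^{\nu-2})$.*

*Proof.* For a word $w$ beginning with $p$ letters $s$, consider the noise-free path $x^{(1)}=x$, $x^{(i+1)}=A_{w_i}x^{(i)}$, and the recursion
$$\Delta_i=u_0+u^\top\operatorname{pr}(x^{(i)})+\sum_{j=1}^p\beta_j'\Delta_{i-j},\qquad i>p,\tag{S11}$$
where $\operatorname{pr}$ keeps the $Z$-block and the $\lambda_s$-block. Let $\mathcal V_w$ be the algebraic set of all $(x,\beta',u_0,u,\Delta_1,\dots,\Delta_p)$ for which $\Delta_i=0$ whenever $w_i=s$. It shrinks when $w$ is extended. By Hilbert's basis theorem we can choose $w$ so that no extension changes it.

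Take a point of $\mathcal V_w$ with $x\ge0$, $x\ne0$. Some extension reaches a state with $l_1\ne l_2$. Otherwise the positive sequence $z_i=l_1(x^{(i)})=l_2(x^{(i)})$ would eventually satisfy the homogeneous recursions of both components. This would give $\rho_1^i\asymp z_i\asymp\rho_2^i$, contradicting $\rho_1\ne\rho_2$.

Suppose $u\ne0$. By (S6), the power series
$$\frac{u_\alpha(z)\beta_{0s}(z)+u_\beta(z)\alpha_{0s}(z)}{\beta_{0s}(z)\,(1-\sum_j\beta_j'z^j)}$$
has a first nonzero coefficient, say $\chi$, of order $j\ge1$. From the state just found, continue with either letter and then with $j$ letters $s$. The two final values of $\Delta$ differ by $\chi(l_1-l_2)\ne0$, although both must vanish. Hence $u=0$. Also $\Delta_1=\dots=\Delta_p=0$, and appending $p+1$ letters $s$ gives $u_0=0$.

So the linear map $(u_0,u,\Delta_1,\dots,\Delta_p)\mapsto(\Delta_i)_{w_i=s}$ is injective. By compactness, $\max_{w_i=s}|\Delta_i|\ge c\|u\|$, uniformly over bounded $\beta'$ and over all paths close enough to a noise-free path with $x\ge0$, $\|x\|=1$.

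On $\mathcal E_t$, the actual path divided by $\|x_t\|$ is within $C(\delta+1/K)$ of such a path, also when $\lambda_i(\psi_0)$ replaces $\lambda_{si}$. The differences $\lambda_i(\psi)-\lambda_i(\psi_0)$ satisfy (S11) with $u=\vartheta-\vartheta_0$ and $\beta'=\beta$. The derivatives $u^\top\partial_\vartheta\lambda_i(\psi_0)$ satisfy it with $\beta'=\beta_0$. For small $\delta$ and large $K$, each window therefore contains a date with $s_i=s$, $|\Delta_i|\ge c\|u\|\|x_t\|$ and $\mu_i(\psi_0)\le C\|x_t\|$.

Both lower bounds follow, because $(\sqrt{\mu+\Delta}-\sqrt\mu)^2\ge\Delta^2/(4\mu+2|\Delta|)$ and each date lies in at most $k$ windows. The probability bound follows from Chebyshev's inequality at the first violation of the third requirement, after enlarging $K$. ∎

**Lemma S4.** *Almost surely, $S_n/n\to\infty$, and for each $\varepsilon\in(0,1)$ we have $\mathcal T_n\ge S_n^{1-\varepsilon}$ eventually.*

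*Proof.* We have $Z_t\ge Z_t^{(j)}$ for $t>j$, and $EZ_t^{(j)}\uparrow\infty$ by (F3) since $\kappa\le1$. The ergodic theorem gives the first claim, without any use of A5.

Since $\sum_{u\le t}\lambda_u\le CS_{t-1}$,
$$P(|\epsilon_t|>S_{t-1}\mid\mathcal G_{t-1})\le C\lambda_t\Big(\sum_{u\le t}\lambda_u\Big)^{\nu-3}.$$
This is summable because $\nu<2$. Hence $S_t=O(S_{t-1})$ a.s.

Put $z_t=\|x_t\|1_{\{\|x_t\|\ge K\}}$ and $\bar z_n=\sum_{t\le n}z_t$. By the above, $S_n=O(\bar z_{n-k})$ and $z_t=O(1+\bar z_{t-1})$ a.s. For $h=2^j$, let $a_t=\min(z_t/h,1)$. With a finite random constant $C'$ free of $h$,
$$\log(1+\bar z_n/h)=\sum_{t\le n}\log\Big(1+\frac{z_t}{h+\bar z_{t-1}}\Big)\le C'\sum_{t\le n}a_t.\tag{S12}$$

By (F1) and Lemma S3, $E(e^{-a_t1_{\mathcal E_t}}\mid\mathcal F_{t-1})\le e^{-ca_t}$. So $\exp\sum(ca_t-a_t1_{\mathcal E_t})$ is a supermartingale along each residue class modulo $k$. The maximal inequality and the Borel–Cantelli lemma give, a.s. for all large $j$ and all $n$,
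$$\mathcal T_n/h\ge c\sum_{t\le n-k}a_t-2k\log j.$$
Choose $h\in[S_n^{1-\varepsilon},2S_n^{1-\varepsilon})$. By (S12) the sum is at least of order $\log S_n$, while $\log j=O(\log\log S_n)$. Hence $\mathcal T_n\ge h$ eventually. ∎

From now on A6 holds. The quantile function $F_\lambda^{s-}$ is continuous in $\lambda$ in $L^2$, by (S2) and monotone domination. Its standardized version converges in $L^2$ to the normal quantile function, because it converges a.e. and the norms agree. Consequently $v_s(\lambda)/\lambda$ is continuous and bounded away from zero and infinity on the range of the intensities. Also, $e_t=\epsilon_t/\sqrt{v_{s_t}(\lambda_t)}$ is uniformly square integrable given $\mathcal G_{t-1}$.

**Lemma S5.** *The ratios $\Omega_n/d_n$ and $d_n/\Omega_n$ are $O_P(1)$. The matrices $\Gamma_n^{-1}J_n\Gamma_n^{-1}$ and $\Gamma_n^{-1}I_n\Gamma_n^{-1}$ and their inverses are $O_P(1)$, and their slope–intercept blocks are $o_P(1)$.*

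*Proof.* Lemma S1 and Proposition 3.2 ii) give $E_0\Omega_n=O(d_n)$. The reverse bound is immediate if $\gamma>0$. If $\gamma\le0$, it follows from
$$\Big(\sum\nolimits'N_t^{-1}\Big)^2\le\Omega_n\sum\nolimits'\mu_tN_t^{-2}.$$
Indeed, the left side is eventually at least $cd_n^2$ by (F2), and the last sum is $O_P(d_n)$ by (F3).

The intercept entries are $\asymp\Omega_n$, the mixed blocks are covered by (S9), and the slope blocks are at most $CS_n=O_P(b_n)$. By Lemma S3, it remains to prove $b_n/\mathcal T_n=O_P(1)$.

*Step 1: balanced dates.* Call $u$ *balanced* if $\underline N_u\ge c_0N_u$. For large $k$ and small $c_0$, every $u>k$ is balanced or satisfies $N_u\le N_{u-k}/2$.

To see this, suppose first that the first coordinate of $y_i$ is at least $\eta N_{u-k}$ for some $i\in(u-k,u-\bar p]$. Then all coordinates of $y_u$ are comparable with $N_{u-k}$, so $u$ is balanced. Otherwise, since the other coordinates are stable linear filters of the first, $N_u\le C(\varrho^k+\eta)N_{u-k}$ with $C$ free of $k$. It suffices to take $k$ large and $\eta$ small. We use such a length $k$ in Lemma S3.

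*Step 2: the word carries a positive share of $b_n$.* Let $b_n^w$ be the sum of $N_t$ over the dates $t\le n-k$ at which $w$ starts. Fix integers $L>L'$. For $Lk<t\le n$, consider the $L$ blocks of length $k$ starting at $t-k,\dots,t-Lk$. There are three types of dates $t$.

(a) One of the blocks equals $w$. These dates contribute at most $C_Lb_n^w$ to $b_n$.

(b) Fewer than $L'$ blocks start at a balanced date. Then $N_t\le C^{k(L'+1)}2^{-(L-1-L')}N_{t-Lk}$. Given $L'$ and $\varepsilon$, these dates contribute at most $\varepsilon b_n$ for large $L$.

(c) Neither holds. Replace by $w$ a block starting at a balanced date. Within the block, all coordinates of $y$ are comparable with $N$ at its start, in both versions. So every coordinate of every $y_i$ changes by a factor bounded above and below, independently of $L,L',t,n$. By (F1), the same is true of the probability of the sign string.

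Each string of type (c) has at least $L'$ such modifications. Each modified string arises in at most $2^k$ ways, because its only block equal to $w$ is the modified one. Therefore
$$E\big(N_tb_n^{-1}1_{\{t\text{ is of type (c)}\}}\big)\le(C/L')\,E(N_tb_n^{-1}).$$
Summing over $t$, the expected share of type (c) is at most $C/L'$. Choosing $L'$ and then $L$ large gives $b_n/b_n^w=O_P(1)$.

*Step 3: the noise.* Suppose that $w$ starts at $t$ and $N_t\ge K'$. By Lemmas S1 and S3, the event $\mathcal E_t\cap\{\|x_t\|\ge\eta N_t\}$ has $P_0$-probability at least $1-\varepsilon$, if $\eta$ is small and then $K'$ is large. Dates with $N_t<K'$ have total weight at most $K'n=o(b_n)$. Applying Markov's inequality to the total weight of the failures, we get $\mathcal T_n\ge\eta(b_n^w/2-K'n)$ with probability at least $1-2\varepsilon$. ∎

Let $\mathbf M_n$ stack, for $s=1,2$, the vectors $\Gamma_n^{-1}\sum'\epsilon_t\dot\lambda_{st}/\mu_{st}(\psi_{0s})$. Let $\mathbf V_n$ and $\mathbf J_n$ be block diagonal, with blocks $\Gamma_n^{-1}I_{sn}\Gamma_n^{-1}$ and $\Gamma_n^{-1}J_{sn}\Gamma_n^{-1}$. If $\gamma>0$, delete the intercept coordinates, and omit every term $d_n^{-1/2}$ below.

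**Lemma S6.** *The sequence $(\mathbf M_n,\mathbf V_n,\mathbf J_n,T_{0n})$ is tight. In every limit point, $\mathbf M$ has the law $\mathcal N(0,\mathbf V)$ given $(\mathbf V,\mathbf J,T_0)$.*

*Proof.* Write $\mathbf M_n=\sum_th_te_t$ and $\mathbf V_n=\sum_th_th_t^\top$. The vector $h_t$ is $\mathcal G_{t-1}$-measurable. With derivatives taken in the active component,
$$\|h_t\|\sqrt{\lambda_t}\le C\big(b_n^{-1/2}\|\partial_\vartheta\lambda_t(\psi_0)\|+d_n^{-1/2}\big).\tag{S13}$$
Tightness follows from Lemma S5 and Lenglart's inequality. For fixed $K$, Lemma S2 gives $\max_t\|h_t\|1_{\{\lambda_t\le K\}}=o_P(1)$. Choose deterministic $K_n\to\infty$ such that $K_n\max_t\|h_t\|1_{\{\lambda_t\le K_n\}}=o_P(1)$.

*Step 1: a change of measure.* Fix a vector $\mathbf u$ and $R>0$. Set $a_t=\mathbf u^\top h_t$ before the first date at which one of the following occurs, and $a_t=0$ from that date on:

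- $\sum_{i\le t}(\mathbf u^\top h_i)^2>R$;
- $\lambda_t\le K_n$ and $4K_n|\mathbf u^\top h_t|>1$.

If $\lambda_t>K_n$, let $\bar e_t$ be the normal quantile of $U_t$, and put $\ell_t=\exp(a_t\bar e_t-a_t^2/2)$. Otherwise, let $\bar e_t$ be $e_t1_{\{|e_t|\le K_n\}}$ minus its conditional mean, and put $\ell_t=1+a_t\bar e_t\ge1/2$.

Given $\mathcal G_{t-1}$, $\ell_t$ has mean one and second moment at most $e^{a_t^2}$. So $\mathcal L_n=\prod_t\ell_t$ satisfies $E_0\mathcal L_n=1$ and $E_0\mathcal L_n^2\le e^R$. Moreover $E\{(e_t-\bar e_t)^2\mid\mathcal G_{t-1}\}\to0$ uniformly.

Over the dates with $\lambda_t\le K_n$, we have $\max|a_t\bar e_t|=o_P(1)$, and the centred sum of the $a_t^2\bar e_t^2$ has predictable variation at most $4RK_n^2\max a_t^2=o_P(1)$. Expanding the logarithm yields
$$\log\mathcal L_n=\sum_ta_te_t-\tfrac12\sum_ta_t^2+o_P(1).\tag{S14}$$

*Step 2: coupling.* The measure $P^*=\mathcal L_nP$ agrees with $P$ on $\mathcal G_0$. At a given history, it moves the conditional law of $Z_t$ by a Wasserstein distance at most
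$$E(|\epsilon_t|\,|\ell_t-1|\mid\mathcal G_{t-1})\le C|a_t|\sqrt{\lambda_t}.$$
Generate a path $Z^*$ with law $P^*$ by applying its conditional quantile functions to the same $U_t$. By (S2), the triangle inequality and (F4),
$$E_0|Z_t^*-Z_t|\le C\sum_{u\le t}G(t,u)\,E_0^*\big(|a_u|\sqrt{\lambda_u}\big).$$
Lemma S2 and $\log x\le\log b_n+x/b_n$ give $\|\partial_\vartheta\lambda_u(\psi_0)\|\le C(\lambda_u\log b_n+R_u/b_n)$. Lemma S1 bounds the conditional second moments of $\lambda_u$ and $R_u$ by $Cm_u^2$ and $Cb_n^2$. By (S13) and the Cauchy–Schwarz inequality,
$$E_0|Z_t^*-Z_t|\le Cd_n^{-1/2}m_t+Cb_n^{-1/2}\log b_n\sum_{u\le t}G(t,u)m_u.$$

By (S1), $G(t,u)m_u\le m_t$. If $\gamma\ge0$, the last sum is at most $nm_t$, and $b_n$ outgrows every power of $n$. If $\gamma<0$, then $b_n=O_P(n^C)$ and some moment of $\|\mathcal A_{u,t}\|$ decays geometrically in $t-u$. The lags above $\log^2n$ are then negligible, so the sum is at most $Cm_t\log^2n$ for all $t\le n$, with probability tending to one. In both cases there is a $\mathcal G_0$-measurable $\eta_n=o_P(1)$ such that
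$$E_0|Z_t^*-Z_t|\le\eta_nm_t,\qquad E_0|\lambda_t^*-\lambda_t|\le\eta_nm_t\qquad(t\le n).\tag{S15}$$

*Step 3: $\mathbf V_n^*-\mathbf V_n$ and $\mathbf J_n^*-\mathbf J_n$ are $o_P(1)$.* Since $P^*(A)\le e^{R/2}P(A)^{1/2}$, bounds in probability transfer to the starred path. This handles the mixed blocks.

For the slope blocks, let $\delta_t$ be the sum of the absolute changes in $\lambda_t$ and $\partial_\vartheta\lambda_t(\psi_0)$. By (S15), $\sum_t\delta_t\le C\sum_t|Z_t^*-Z_t|=o_P(b_n)$. Over the dates with $\delta_t>\varepsilon\lambda_t$, therefore, $\sum(\lambda_t+\lambda_t^*)=o_P(b_n)$. These dates contribute $o_P(b_n)$ on both paths, by the Cauchy–Schwarz inequality and $\sum'\lambda_tD_t^4\le CS_n$. At the other dates the summands differ by at most $\chi(\varepsilon)\lambda_tD_t^2$, where $\chi(\varepsilon)\to0$ as $\varepsilon\to0$. Their total is at most $C\chi(\varepsilon)S_n$.

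For the intercept entries, Lemma S1 and Proposition 3.2 ii) give
$$E_0\sum_{t\le n}\lambda_t^{-1}1_{\{m_t>K\}}\le CK^{-a'/2}\sum_{t\le n}m_t^{-a'/2}=K^{-a'/2}O(d_n).$$
So these dates are negligible on both paths as $K\to\infty$. There are $O(d_n)$ dates with $m_t\le K$. At those dates, (S15) and the uniform continuity of the bounded summands give a total change $o_P(d_n)$.

*Step 4: the limit.* Pass to a convergent subsequence. Let $g$ be continuous with compact support, and choose $R$ above the values of $\mathbf u^\top\mathbf V\mathbf u$ on that support. By (S14), uniform integrability of $\mathcal L_n$ and Step 3,
$$\begin{aligned}E\big\{e^{\mathbf u^\top\mathbf M-\mathbf u^\top\mathbf V\mathbf u/2}g(\mathbf V,\mathbf J,T_0)\big\}&=\lim E\,\mathcal L_n\,g(\mathbf V_n,\mathbf J_n,T_{0n})\\&=\lim E\,g(\mathbf V_n^*,\mathbf J_n^*,T_{0n})=E\,g(\mathbf V,\mathbf J,T_0).\end{aligned}$$
This identifies the conditional Laplace transform of $\mathbf M$. ∎

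### S1.7 Proof of Proposition 4.1

In all the examples $p=0$, $\omega_1=\omega_2=2$ and the sets $\Psi_s$ are boxes.

**i)** Take the geometric laws, $q=1$ and $1<\alpha_{11}<\alpha_{21}<4/\pi$. A geometric variable is Poisson with an exponential mean, so Jensen's inequality gives
$$E(\sqrt{Z_t}\mid\mathcal G_{t-1})\le C+\sqrt{\pi\alpha_{21}/4}\,\sqrt{Z_{t-1}}.$$
The monotone construction therefore yields a stationary ergodic solution. Since $\kappa=0$, the first part of Lemma S4 gives $S_n/n\to\infty$.

Let $X_t=Z_t/S_t$. By the Abel–Dini theorem, $\sum_tX_t=\infty$. On $\{X_t\to0\}$, the bound $E(Z_{t+1}^2\mid\mathcal G_t)\le C\lambda_{t+1}^2$ gives $E(X_{t+1}\mid\mathcal F_t)\ge(\alpha_{11}-o(1))X_t$, which contradicts (F2). Hence $\limsup X_t>0$ a.s.

The event $\{s_t=1,Z_t\le\lambda_t/2\}$ has conditional probability bounded below. By (F2), $\limsup1_{\{s_t=1\}}|\epsilon_t|/S_t>0$ a.s. So, for $s=1$, $\sum'\epsilon_t$ is not $o(S_n)$.

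If $\widehat\alpha_{11}$ converged to $\alpha_{11}$, its first-order condition would eventually give, with $\widehat\lambda_t=\lambda_{1t}(\widehat\psi_{1n})$,
$$\sum\nolimits'(Z_t-\widehat\lambda_t)=\widehat\omega_1\sum\nolimits'(Z_t/\widehat\lambda_t-1)=O(n).$$
We would also have $\sum'|\widehat\lambda_t-\lambda_t|=o(S_n)$. Hence $\sum'\epsilon_t=o(S_n)$, a contradiction.

**ii)** Start the process and the filters from zero. Put $\varpi_s=P(s_t=s)$, and let $\bar T_n$ be the first coordinate of $\sqrt{\varpi_1}T_{1n}+\sqrt{\varpi_2}T_{2n}$. Suppose that the normal limit holds. Then $\bar T_n\overset D\to\mathcal N(0,1)$.

*The case $\rho=1$.* Take $q=1$ and $\alpha_{s1}=1$, so that $\gamma=0$ and $Z_t=Z_{t-1}+2+\epsilon_t$. The conditional variance is $Z_{t-1}+O(1)$ and the conditional fourth central moment is $O(1+Z_{t-1}^2)$. The diffusion approximation theorem (Ethier and Kurtz, 1986, Theorem 7.4.1) gives $Z_{\lfloor nr\rfloor}/n\Rightarrow X_r$, where
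$$dX_r=2\,dr+\sqrt{X_r}\,d\mathcal B_r,\qquad X_0=0,$$
and $\mathcal B$ is a Brownian motion. Thus $4X$ is a squared Bessel process of dimension 8, and $4X_1\sim\chi_8^2$.

Ergodicity of the signs gives $J_{sn}^{\alpha\alpha}=\varpi_s\sum_{t\le n}Z_{t-1}+o_P(n^2)$, and $J_{sn}^{\alpha\omega}=O(n)$. By the Cauchy–Schwarz inequality and $\sum_{t\le2n}\mu_t=O_P(n^2)$, the increment of $J_{sn}^{\omega\omega}$ from $n$ to $2n$ is bounded away from zero in probability. So $J_{sn}^{\omega\omega}\to\infty$ and $\Sigma_{sn}\to0$, and the supposed limit implies consistency.

The first-order conditions then give $\sum'\epsilon_t=(\widehat\alpha_{s1}-1)\sum'Z_{t-1}+o_P(n)$. Therefore
$$\bar T_n\overset D\to(X_1-2)\Big/\Big(\int_0^1X_r\,dr\Big)^{1/2},$$
a limit of the type found by Wei and Winnicki (1990). It is negative with probability $P(\chi_8^2<8)>0.56$, a contradiction.

*The case $\rho>1$.* Take $q=2$, with $\alpha_{s1}=\rho-\sqrt\rho$ and $\alpha_{s2}=\rho^{3/2}$ for both $s$. The characteristic roots are $\rho$ and $-\sqrt\rho$, so $\gamma=\log\rho$. Since $E\epsilon_t^2=O(\rho^t)$, we have $\epsilon_t=O(t\rho^{t/2})$ a.s. Solving the recursion gives
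$$Z_t=\Xi\rho^t+O(t^2\rho^{t/2})\quad\text{a.s.},$$
and $\Xi>0$ a.s. by Lemma S1. The variables $\zeta_t=(Z_t-\rho Z_{t-1})/\sqrt{\Xi\rho^t}$ satisfy
$$\zeta_t=-\zeta_{t-1}+e_t+O(t^3\rho^{-t/2}).$$
By the martingale invariance principle, $n^{-1/2}(-1)^{\lfloor nr\rfloor}\zeta_{\lfloor nr\rfloor}\Rightarrow\mathcal B_r$. Squaring the recursion gives $2\sum_{t\le n}\zeta_{t-1}e_t=n-\zeta_n^2+o_P(n)$.

Use the coordinates $(\alpha_{s1},\ \alpha_{s2}+\rho\alpha_{s1},\ \omega_s)$. This lower triangular change leaves $T_{sn}$ unchanged. In these coordinates, $J_{11}=\rho^{-1}\sum'\zeta_{t-1}^2+O_P(1)$, and the three diagonal entries of $J_{sn}$ have exact orders $n^2$, $\rho^n$ and $1$ in probability. Also $J_{12}=O_P(\sqrt n\rho^{n/2})$, $J_{13}=O_P(1)$ and $J_{23}=O(n)$. The normalized matrix is thus asymptotically diagonal.

The supposed limit now forces slope errors of orders $n^{-1}$ and $\rho^{-n/2}$. Hence $\mu_t(\widehat\psi_n)/\mu_t-1=O_P(\rho^{-t/2})$, uniformly in $t\le n$. Replacing $\mu_t(\widehat\psi_n)$ by $\mu_t$ in the denominator of the first score equation costs $O_P(1)$, and leaves
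$$J_{11}(\widehat\alpha_{s1}-\alpha_{s1})=\rho^{-1/2}\sum\nolimits'\zeta_{t-1}e_t+O_P(\sqrt n).$$
Since $\sum'\zeta_{t-1}^2=\varpi_s\sum_{t\le n}\zeta_{t-1}^2+o_P(n^2)$, we obtain the reflected Dickey–Fuller limit
$$\bar T_n\overset D\to\frac{1-\mathcal B_1^2}{2\big(\int_0^1\mathcal B_r^2\,dr\big)^{1/2}}.$$
It is positive with probability $P(\chi_1^2<1)>0.68$, again a contradiction. ∎
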